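\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\EE{{\mathbb E}}
\newcommand\CC{{\cal C}}
\newcommand\TT{{\cal T}}
\newcommand\Cyc{C_\ell^{(k)}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Uniform Tur\'an density of short tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(k-2)$-uniform Tur\'an density extends the uniform Tur\'an density of Erd\H os and S\'os to $k$-uniform hypergraphs. Buci\'c, Cooper, Kr\'al', Mohr and Munh\'a Correia computed it for every $3$-uniform tight cycle of length at least five. Lamaison, Sun and Zhou recently computed it for $k$-uniform tight cycles that are sufficiently long in terms of $k$.

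We remove the assumption on the length when $k$ is large. For every $\ell\ge k+2$, the tight cycle $\Cyc$ then has density $(k-1)^{k-1}/k^k$ if $k$ does not divide $\ell$, and density zero otherwise. The bound $k+2$ is best possible. For every $k\ge4$, we also determine the density for all lengths $\ell>2k$ coprime to $k$, and for some shorter lengths. Only finitely many pairs $(k,\ell)$ with $\ell\ge k+2$ remain open.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an density} of a $k$-uniform hypergraph ($k$-graph) $F$ is the limit of the largest edge density of an $n$-vertex $k$-graph with no copy of $F$. For graphs it is determined by the chromatic number~\cite{ErdSto}, but it is unknown even for the complete $3$-graph $K_4^{(3)}$. Most conjectured extremal hypergraphs have large independent sets, and Erd\H os and S\'os~\cite{ErdSos} proposed to consider only hypergraphs whose edges are evenly spread.

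We use the form of their notion given by Reiher, R\"odl and Schacht~\cite{RRSa}. For a $(k-2)$-graph $G$, let $K_k(G)$ be the family of $k$-sets that span a clique in $G$. An $n$-vertex $k$-graph $H$ is \emph{$(d,\eps)$-dense} if $|E(H)\cap K_k(G)|\ge d|K_k(G)|-\eps n^k$ for every $(k-2)$-graph $G$ on $V(H)$. The \emph{$(k-2)$-uniform Tur\'an density} $\pi_{k-2}(F)$ is the supremum of all $d$ such that there are arbitrarily large $F$-free $(d,\eps)$-dense $k$-graphs for every $\eps>0$. For $k=3$ this is the uniform Tur\'an density.

The two original questions of Erd\H os and S\'os have been answered: $\pi_1(K_4^{(3)-})=1/4$~\cite{GKV,RRSb} and $\pi_1(K_4^{(3)})=1/2$~\cite{Buc,KKLLSW}. Much of the recent progress rests on the theorem of Lamaison~\cite{Lam} that $\pi_1$ is determined by palette constructions. Lin, Sun, Wang and Zhou~\cite{LSWZ} extended this theorem to all $k$.

The \emph{tight cycle} $\Cyc$ has $\ell$ cyclically ordered vertices, and its edges are the sets of $k$ consecutive vertices. Buci\'c, Cooper, Kr\'al', Mohr and Munh\'a Correia~\cite{BCKMM} proved that
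\begin{equation}\label{eq:formula}
\pi_{k-2}\bigl(\Cyc\bigr)=\begin{cases}0&\text{if $k$ divides $\ell$,}\\ 1/8&\text{if $k=4$ and $\ell$ is odd,}\\ (k-1)^{k-1}/k^k&\text{otherwise}\end{cases}
\end{equation}
holds for $k=3$ and every $\ell\ge5$. Lamaison, Sun and Zhou~\cite{LSZ} found the general formula and proved it for every $k\ge4$ and all $\ell\ge\ell(k)$, where the threshold $\ell(k)$ comes from a pigeonhole argument. We show that the optimal threshold is $k+2$ for all large $k$.

\begin{theorem}\label{thm:large}
There exists $k_0$ such that for all $k\ge k_0$ and $\ell\ge k+2$, the density $\pi_{k-2}(\Cyc)$
\begin{itemize}
\item equals $(k-1)^{k-1}/k^k$ if $k$ does not divide $\ell$, and
\item equals $0$ if $k$ divides $\ell$.
\end{itemize}
\end{theorem}

The range of lengths cannot be extended, since $C_{k+1}^{(k)}$ is a complete $k$-graph and has density at least $1/2$~\cite{RRSa}. Our second result does not need $k$ to be large.

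\begin{theorem}\label{thm:coprime}
Let $k\ge4$ and $\ell\ge k+2$ be coprime. Then \eqref{eq:formula} holds if $\ell>2k$, if $k$ and $\ell$ are both odd, or if $k=4$.
\end{theorem}

\begin{corollary}\label{cor}
Formula \eqref{eq:formula} holds whenever $k\ge5$ and $\ell\ge3k\gcd(k,\ell)$. Moreover, it holds for all but finitely many pairs $(k,\ell)$ with $k\ge3$ and $\ell\ge k+2$.
\end{corollary}

We expect \eqref{eq:formula} to hold for all $\ell\ge k+2$, but we do not prove this, and the constant $k_0$ given by our proof is very large. The smallest open case is $C_6^{(4)}$, and the only open case with $k=5$ is $C_8^{(5)}$.

The lower bounds in \eqref{eq:formula} are known, so our contribution is the upper bounds. As in~\cite{LSZ}, we color a cycle by giving admissible tuples to its edges, we switch between tuples that agree in a coordinate, and we weight the colors optimally. In a long cycle there is room for many such switches. In a short cycle there is not, and the main new ingredient is a supply of vertex orders, explicit or random, adapted to the palette. The reduction of Theorem~\ref{thm:coprime} to an optimization problem about neighborhoods of colors is in the spirit of~\cite{BCKMM}.

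There is a similar gap between long and short cycles in the classical setting. Kam\v cev, Letzter and Pokrovskiy~\cite{KLP} determined the Tur\'an density of long $3$-uniform tight cycles, and Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP} later covered all lengths $\ell\ge7$. Sankar~\cite{San} settled long $4$-uniform tight cycles.

Section~\ref{sec:prelim} contains notation and the lower bounds. In Section~\ref{sec:walks} we describe colorings of cycles as closed walks, and in Section~\ref{sec:orders} we construct the vertex orders. Section~\ref{sec:struct} treats dense palettes for large $k$, and Section~\ref{sec:optim} solves the optimization problems needed for coprime lengths. The main results are derived in Section~\ref{sec:main}.

\section{Notation and preliminary results}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ and $\lambda_k=(k-1)^{k-1}/k^k$. We will use that $\lambda_k$ is the maximum of $x(1-x)^{k-1}$ on $[0,1]$, that $k\lambda_k>1/e$, and that $x(1-x)^b\le xe^{-bx}\le1/(eb)$ for $x\in[0,1]$ and $b>0$.

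From now on $\ell\ge k+2$. The cycle $\Cyc$ has vertex set $\ZZ_\ell$ and edges $e_i=\{i,\ldots,i+k-1\}$. The sets $f_i=e_i\cap e_{i+1}=\{i+1,\ldots,i+k-1\}$ are the only $(k-1)$-sets that lie in two edges. Given a linear order on $\ZZ_\ell$, the \emph{rank} of a vertex in a set is its position in that set, the smallest vertex having rank $1$. \emph{Step $i$} is the passage from $e_i$ to $e_{i+1}$. Its \emph{type} is $(p_i,q_i)$, where $p_i$ is the rank of $i$ in $e_i$ and $q_i$ is the rank of $i+k$ in $e_{i+1}$. The \emph{end ranks} of $e_i$ are the two distinct numbers $q_{i-1}$ and $p_i$.

A \emph{palette} consists of a finite set $\CC$ of colors and a set $\TT\subseteq\CC^k$ of tuples. Its density is $|\TT|/|\CC|^k$. It \emph{colors} a $k$-graph $F$ if there are a linear order on $V(F)$ and a coloring $\varphi$ of the $(k-1)$-sets such that $(\varphi(e\setminus\{v_1\}),\ldots,\varphi(e\setminus\{v_k\}))\in\TT$ for every edge $e$ with vertices $v_1\prec\cdots\prec v_k$. Reversing all tuples does not change which $k$-graphs a palette colors.

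\begin{theorem}[{Lin, Sun, Wang and Zhou~\cite[Theorem 1.4]{LSWZ}}]\label{thm:palette}
For every $k\ge3$ and every $k$-graph $F$, the density $\pi_{k-2}(F)$ is the supremum of the densities of the palettes that do not color $F$.
\end{theorem}

If $k$ divides $\ell$, then $\Cyc$ is $k$-partite, so its Tur\'an density is zero~\cite{Erd} and hence $\pi_{k-2}(\Cyc)=0$. The other lower bounds are from~\cite[Lemmas 3.1 and 3.2]{LSZ}, and we recall their proofs.

\begin{proposition}\label{prop:lower}
If $k$ does not divide $\ell$, then $\pi_{k-2}(\Cyc)\ge\lambda_k$. If $\ell$ is odd, then $\pi_2(C_\ell^{(4)})\ge1/8$.
\end{proposition}

\begin{proof}
Suppose that the palette $\{1\}\times\{2,\ldots,k\}^{k-1}$ colors $\Cyc$. Then $p_i=1$ if and only if $q_i=1$. Hence the position of the smallest vertex in the sequence $(i,\ldots,i+k-1)$ drops by one modulo $k$ at every step, and $k$ divides $\ell$.

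Suppose that the palette $\{(0,1,0,1),(1,0,1,0)\}$ colors $C_\ell^{(4)}$. The tuple changes at step $i$ exactly when $p_i+q_i$ is odd, so $\sum_i(p_i+q_i)$ is even. The number of inversions of $(i,\ldots,i+3)$ changes by $5-p_i-q_i$ at step $i$, and these changes sum to zero. Thus $\ell$ is even.
\end{proof}

\section{Closed walks in palettes}\label{sec:walks}

In this section, we set up the language in which the cycles will be colored. A \emph{weighted palette} is a palette with a positive probability distribution $\mu$ on $\CC$. We also write $\mu$ for the product measures, and we put $d=\mu(\TT)$. For distinct positions $p,q\in[k]$ and a color $c$, let
\[R_{pq}=\{(t_p,t_q):t\in\TT\},\qquad N_{pq}(c)=\{c':(c,c')\in R_{pq}\},\qquad d_p(c)=\sum_{t\in\TT,\ t_p=c}\ \prod_{j\ne p}\mu(t_j).\]
We call $d_p(c)$ the \emph{degree} of $c$ at $p$. It is at most $\prod_{q\ne p}\mu(N_{pq}(c))$.

Fix an order on $\ZZ_\ell$. A \emph{closed walk} gives each step $i$ a color $c_i$ so that $(c_{i-1},c_i)\in R_{q_{i-1}p_i}$ for all $i$. If a closed walk exists, then the palette colors $\Cyc$: choose a witnessing tuple for each edge, and note that these tuples agree on the sets $f_i$. The following standard fact lets us pass to longer cycles (see~\cite[Corollary 2.5]{LSZ}).

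\begin{lemma}\label{lm:longer}
A palette that colors $\Cyc$ also colors $C^{(k)}_{a\ell+bk}$ for all integers $a\ge1$ and $b\ge0$.
\end{lemma}

\begin{proof}
Go around $\Cyc$ $a$ times, and repeat one block of $k$ consecutive vertices $b$ more times. This defines a homomorphism from the longer cycle to $\Cyc$. Pull back the coloring and the order, breaking ties arbitrarily.
\end{proof}

Step $i$ is \emph{level} if $p_i=q_i$, that is, if no vertex of $f_i$ lies between $i$ and $i+k$ in the order. A level step preserves the rank of every vertex of $f_i$. Consequently, up to $k$ consecutive level steps have distinct ranks. The two edges of a level step can use the same tuple.

A cyclic sequence of types is a \emph{pattern} of $\Cyc$ if some order has steps of these types, in this cyclic order, and all its other steps are level. In a pattern we abbreviate $(p,p)$ to $p$. Keeping the tuple unchanged at the other steps gives the following.

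\begin{lemma}\label{lm:pattern}
Let $(p^1,q^1),\ldots,(p^j,q^j)$ be a pattern of $\Cyc$. If $t^1,\ldots,t^j\in\TT$ satisfy $t^i_{p^i}=t^{i+1}_{q^i}$ for all $i$ modulo $j$, then the palette colors $\Cyc$.
\end{lemma}

Put $\eta=1/100$, and call a pair $\{p,q\}$ \emph{dense} if $\mu(R_{pq})>1-\eta^2$. Suppose that steps $i$ and $j$ have colors, and that the steps between them form a nonempty run without colors. The \emph{flanks} of this run are the sets $N_{q_ip_{i+1}}(c_i)$ and $N_{p_jq_{j-1}}(c_j)$.

\begin{lemma}\label{lm:run}
Suppose that the end ranks of each of $e_{i+2},\ldots,e_{j-1}$ form a dense pair and that both flanks have measure at least $\eta$. If the run has at least two steps, or if the measures of the flanks sum to more than $1$, then the run can be colored so that the condition for a closed walk holds on $e_{i+1},\ldots,e_j$.
\end{lemma}

\begin{proof}
If the run has one step, then the flanks intersect. Otherwise, note that for a dense pair $\{p,q\}$, a set of measure at least $\eta$ is related by $R_{pq}$ to a set of measure more than $1-\eta$. So the colors reachable from $c_i$ at each step after the first have measure more than $1-\eta$. At the last step, one of them lies in the second flank.
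\end{proof}

\section{Ordering lemmas}\label{sec:orders}

This section concerns only the cycle. We assume that $k$ does not divide $\ell$, and we put $g=\gcd(k,\ell)$ and $\ell'=\ell/g\ge3$.

\subsection{Orders based on heights}

Each vertex can be written uniquely as $i=ak+b$ with $0\le a<\ell'$ and $0\le b<g$. We call $a$ its \emph{layer} and $h(i)=ga+g-1-b$ its \emph{height}. Each layer consists of $g$ consecutive vertices, the map $h$ is a bijection onto $\{0,\ldots,\ell-1\}$, and $h(i+k)\equiv h(i)+g\pmod\ell$. The vertices with heights $h(i)+1,\ldots,h(i)+g-1$ modulo $\ell$ are $i-1,\ldots,i-b$ and $i+k+1,\ldots,i+k+g-1-b$. Since $\ell\ge k+g$, we obtain that
\begin{equation}\label{eq:height}
\text{no vertex of $f_i$ has one of the heights $h(i)+1,\ldots,h(i)+g-1$ modulo $\ell$.}
\end{equation}
Hence, in the order by height, the steps in the last layer have type $(k,1)$ and all other steps are level.

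For $1\le a<\ell'$, let $I$ be the union of the layers $0,\ldots,a-1$. The \emph{$a$-folded order} lists $I$ by increasing height and then the remaining vertices by decreasing height.

\begin{lemma}\label{lm:fold}
In the $a$-folded order, the steps in layer $a-1$ have types $(p,k)$ and the steps in the last layer have types $(p,1)$, where always $|p-agk/\ell|<g$. All other steps are level. If $g=1$, then $p=\lceil ak/\ell\rceil$ in both cases.
\end{lemma}

\begin{proof}
Let $n_i=|e_i\cap I|$. By \eqref{eq:height}, step $i$ has type $(n_i,k)$ in layer $a-1$, has type $(n_i+1,1)$ in the last layer, and is level otherwise. The number $n_i$ drops by one at each step of layer $a-1$, grows by one at each step of the last layer, and is otherwise constant. If $n$ is its minimum, then its maximum is $n+g$ and each $p$ lies in $\{n+1,\ldots,n+g\}$. The average of $n_i$ is $agk/\ell$, and it lies strictly between $n$ and $n+g$.
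\end{proof}

The next lemma provides an order that uses a given bounded set of inner ranks only in level steps.

\begin{lemma}\label{lm:avoid}
Let $u$ be fixed, let $k$ be large, let $\ell<2k$, and let $U\subseteq[k]$ have at most $u$ elements. There is an order whose steps split into four cyclically consecutive nonempty intervals as follows. The steps of the first have types $(p,1)$ with $p\notin U$, the steps of the third have types $(p,k)$ with $p\notin U$, and each of the other two consists of at least $k/5$ level steps.
\end{lemma}

\begin{proof}
Suppose that $g\le2u+1$. In the $a$-folded order, layer $a-1$ starts $ak\bmod\ell$ steps after the last layer starts. This number runs through all nonzero multiples of $g$, so it lies in $[\ell/4,3\ell/4]$ for at least $\ell/(2g)-1$ values of $a$. Each element of $U$ is at distance less than $g$ from $agk/\ell$ for at most four values of $a$. Thus Lemma~\ref{lm:fold} gives the desired order for some $a$.

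Suppose that $g\ge2u+2$. Choose $j\in[g-1]$ such that neither $jk/g$ nor $jk/g+1$ lies in $U$. Let $L$ consist of the vertices that are congruent to one of $0,\ldots,j-1$ modulo $g$; every edge has exactly $jk/g$ of them. List $L$ by increasing $h(i)$ and then the other vertices by decreasing $h(i-g\lfloor\ell'/2\rfloor)$. By \eqref{eq:height} and its rotated version, there are $j$ consecutive steps of type $(jk/g,1)$ and $g-j$ consecutive steps of type $(jk/g+1,k)$, and all other steps are level. The two gaps have lengths $g\lfloor\ell'/2\rfloor$ and $g(\lceil\ell'/2\rceil-1)$, and both are at least $\ell/4$.
\end{proof}

\subsection{Patterns for coprime lengths}

\begin{lemma}\label{lm:patterns}
Let $k\ge4$, $g=1$ and $1<q<k$. The cycle $\Cyc$ has the following patterns.
\begin{enumerate}
\item[(a)] $[(k,1),k,1]$, $[(k,1),q]$, $[(k,1),q,1]$ and $[(k,1),k,q]$.
\item[(b)] $[(q,1),(q,k)]$.
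\item[(c)] Either $[(q,1),k,(q,k),1]$, or both $[(k,q),1,(q,1)]$ and $[(k,q),k,(q,1)]$. The first alternative holds if $\ell>2k$.
\item[(d)] $[(k,1),(k,1)]$, if $k$ and $\ell$ are odd.
\item[(e)] $[(k,1),(q^*,1)]$ for some $q^*\in\{2,\ldots,k\}$, if $k\ge5$ and $2k<\ell<3k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\ell\bmod k$, and let $u_a=ak$ be the vertex of height $a$. In (a)--(c) we measure time from step $-k=u_{\ell-1}$. A vertex that enters at some time leaves $k$ steps later.

(a) In the order by height, the step at time $0$ has type $(k,1)$. The steps at times $1,\ldots,\ell-1$ are level, so their ranks are periodic with period $k$. Rank $1$ occurs at time $k$, and rank $k$ occurs at time $\ell-k$ and hence at time $r$. Rank $q$ occurs at some time $j<k$ with $j\ne r$. If $j<r$, then it occurs again at time $j+k<\ell$. This gives all four patterns.

(b) Let $\tau_0$ be the residue of $-(q-1)\ell$ modulo $k$. As $1<q<k$, it differs from $0$ and from $r$. Take any $\tau\equiv\tau_0\pmod k$ with $0<\tau<\ell$, and put $a=(\tau+(q-1)\ell)/k$. By Lemma~\ref{lm:fold}, the $a$-folded order has type $(q,1)$ at time $0$, has type $(q,k)$ at time $\tau$, and is level otherwise.

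(c) In this order, the step at time $\tau$ does not affect the vertex of rank $1$. So the steps at times $k,2k,\ldots,\ell-r$ are level of rank $1$. Likewise, the steps at times $\tau+k,\ldots,\tau+\ell-r$ are level of rank $k$, and the last of these times is $\tau-r$ modulo $\ell$. The first alternative follows if $r<\tau<\ell-r$. We can take $\tau=\tau_0$ if $\tau_0>r$, and $\tau=\tau_0+k$ if $\tau_0<r$ and $\ell>2k$.

It remains to consider $\ell=k+r$ and $\tau=\tau_0<r$; note that $a\le\ell-2$. Take the order by height and move its last vertex $u_{\ell-1}$ between $u_{a-1}$ and $u_a$. Step $u_{a-1}$ remains level, because $u_{\ell-1}=u_{a-1}+\ell-\tau$ and $k<\ell-\tau<\ell$. The vertex $u_{\ell-1}$ leaves in a step of type $(q,1)$, as in the $a$-folded order. It enters $k$ steps earlier, replacing the largest vertex, and all other steps are level. So it enters in a step of type $(k,q)$, and the $k-1$ steps in between use all ranks other than $q$.

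(d) and (e). Take $\Delta$ with $k<\Delta<\ell$, and define $D\in[\ell-1]$ by $u_D=\Delta$. Give $u_a$ the key $2a$ for $0\le a<D$, give $u_{D+a}$ the key $2a+1$ for $0\le a<\ell-D$, and order the vertices by key. If a vertex $i$ has key $j$, then the vertex with key $j+1$, if there is one, is $i+\Delta$ or $i+k+\ell-\Delta$, and neither lies in $f_i$. Thus all steps other than $u_{D-1}$ and $u_{\ell-1}$ are level. These two steps bring in $u_D$ and $u_0$. Both enter at rank $1$, since $u_0=u_{D-1}+k+\ell-\Delta$ is not in $f_{u_{D-1}}$. One of $u_{D-1}$ and $u_{\ell-1}$ is the last vertex of the order and leaves at rank $k$. Let $v$ be the other one, and let $q^*$ be the rank at which it leaves.

For (d), take $\Delta=(k+\ell)/2$, so that $D=(\ell+1)/2$. The only vertex after $v=u_{\ell-1}$ is $v+\Delta\notin f_v$, so $q^*=k$. For (e), there are at least five choices of $\Delta$, so we can make $3\le D\le\ell-3$. Then $v-2k\in f_v$ precedes $v$, so $q^*\ge2$.
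\end{proof}

\subsection{Anchored orders}\label{sub:anchor}

Let $\ell=k+r$ with $2\le r\le k-1$. If $r\le k-2$, the \emph{anchors} are $0\prec r$. If $r=k-1$, they are $0\prec r\prec-1$. An order is \emph{anchored} if it starts with the anchors in this order. Every edge contains an anchor, so other vertices never have rank $1$. The edge $e_1$ contains one anchor and $e_0$ contains two.

Step $i$ is \emph{special} if $i$ or $i+k$ is an anchor. Writing $*$ for the rank of a vertex that is not an anchor, the special steps and their types are
\[\begin{array}{lllll}
r\le k-2:&0\colon(1,*),&r\colon(1,1),&2r\colon(*,2);\\
r=k-1:&0\colon(1,*),&r\colon(1,1),&k-2\colon(*,2),&-1\colon(2,2).
\end{array}\]
In the first case no two special steps are consecutive. In the second case they form the two consecutive pairs $\{-1,0\}$ and $\{k-2,k-1\}$.

\section{Structural results}\label{sec:struct}

Throughout this section, $k$ is sufficiently large, $\ell=k+r$ with $2\le r\le k-1$, and $\eps=10^{-5}$. Asymptotic notation refers to $k\to\infty$ and is uniform in $\ell$ and the palette. We fix a weighted palette such that
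\begin{equation}\label{eq:balanced}
d>\lambda_k\qquad\text{and}\qquad\sum_{p=1}^kd_p(c)=kd>1/e\quad\text{for every color }c.
\end{equation}

\subsection{The core of a palette}

As long as some color has positive degree less than $k^{-5}$ at some position, delete all tuples with this color in this position. The remaining set $\TT'$ is the \emph{core}. Each color is treated at most once in each position, so $\mu(\TT\setminus\TT')\le k^{-4}$ and
\[d':=\mu(\TT')\ge(1-o(1))/(ek).\]
Let $H_p$ be the set of colors used in position $p$ by the core, and let $R'_{pq}$ and $N'_{pq}$ be defined with respect to the core. Positions $p\ne q$ are \emph{separated} if $H_p\cap H_q=\emptyset$. Let $b(p)$ be the number of positions separated from $p$.

\begin{lemma}\label{lm:core}
The following statements hold.
\begin{enumerate}
\item[(a)] If $c\in H_p$, then $\mu(N_{pq}(c))>1/2$ for all but $O(\log k)$ positions $q$.
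\item[(b)] Some set $J$ of $O(\log k)$ positions meets every pair that is separated or not dense.
\item[(c)] At most one position $p$ has $b(p)>2\sqrt k$.
\item[(d)] If $P\subseteq[k]\setminus\{p\}$ and $|P|<b(p)$, then the projection of the core to $P$ has measure at least $e(b(p)-|P|)d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) holds since $d_p(c)\ge k^{-5}$. A pair that is separated or not dense has $\mu(R'_{pq})\le1-\eta^2$. If there are $j$ disjoint such pairs, then $d'\le(1-\eta^2)^j$. So the union of a maximal family of disjoint such pairs satisfies (b).

Let $p\ne p'$, $x=\mu(H_p)$ and $x'=\mu(H_{p'})$. A position $q$ separated from $p$ has $\mu(H_q)\le1-x$, and one separated from both has $\mu(H_q)\le\sqrt{(1-x)(1-x')}$. If both $b(p)$ and $b(p')$ exceed $2\sqrt k$, then
\[d'\le x(1-x)^{(b(p)-1)/2}\cdot x'(1-x')^{(b(p')-1)/2}\le(1+o(1))/(e^2k),\]
a contradiction. This proves (c). Finally, $d'$ is at most the measure of the projection to $P$ multiplied by $x(1-x)^{b(p)-|P|}$, which gives (d).
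\end{proof}

\subsection{Palettes with few separated positions}

If few pairs are separated, a random order works.

\begin{lemma}\label{lm:random}
If $b(1)<(1-\eps)k$ and $b(p)<\eps k$ for all $p\ge2$, then the palette colors $\Cyc$.
\end{lemma}

\begin{proof}
Choose an anchored order uniformly at random. Consider $j\le3$ distinct vertices that are not anchors, and for each of them an edge among $e_i,e_{i+1},e_{i+2}$ that contains it. The union of these three edges has at least $k-1$ vertices that are not anchors, and their order is uniform. A rank in an edge is smaller by $0$, $1$ or $2$ than the rank in the union. Hence the $j$ vertices have prescribed ranks in their edges with probability at most $(4/k)^j$.

Call a step \emph{fixed} if it is special or one of its ranks is in $J$. For each type $(p,q)$ that is not separated, including $p=q$, select in advance a color in $H_p\cap H_q$, and give it to the fixed steps of that type. There is one exception. If two special steps are consecutive, we color only the one whose type contains $*$ in this way. We then take a core tuple for their common edge with this color in the required position, and read the color of the other, level, step from the tuple. These choices depend only on the starred rank. We estimate the probabilities of three bad events.

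\emph{Some step has separated ranks.} Let $b^*=\max_{p\ge2}b(p)$. By Lemma~\ref{lm:core}(b) and (c), there are at most $2b^*+4|J|\sqrt k$ separated ordered pairs in $\{2,\ldots,k\}$. So the steps that are not special contribute at most $64b^*/k+o(1)$. The step of type $(*,2)$ contributes at most $4b^*/k$. Step $0$ contributes $b(1)/(k-1)$, since $q_0$ is uniform on $\{2,\ldots,k\}$. By Lemma~\ref{lm:core}(c), one of $b(1)$ and $b^*$ is at most $2\sqrt k$. The total is therefore at most $1-\eps+o(1)$.

\emph{Two consecutive steps are fixed and are not both special.} If neither is special, this has probability $O(|J|^2/k^2)$. Each of the $O(1)$ pairs with one special step has probability $O(|J|/k)$. The total is $o(1)$.

\emph{A colored step $i$ and a neighboring step that is not special define a flank of measure at most $1/2$.} By Lemma~\ref{lm:core}(a), the color and type of step $i$ leave only $O(\log k)$ bad values for the rank $p_{i+1}$ or $q_{i-1}$. This is the rank of a vertex other than the anchors and the vertices whose ranks determine the color. If step $i$ is not special, there are $O(k|J|\log k)$ bad triples of ranks, so the probability is $O(k^{-2}\log^2k)$. For each of the $O(1)$ special steps, the probability is $O(k^{-1}\log k)$. The total is again $o(1)$.

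Take an order for which none of these events occurs. The steps that are not fixed have their ranks outside $J$, and they form runs whose flanks have measure more than $1/2$. Lemma~\ref{lm:run} completes the closed walk.
\end{proof}

\subsection{An inner position separated from many others}

\begin{lemma}\label{lm:inner}
If $b(p_0)\ge\eps k$ for some $p_0\notin\{1,k\}$, then the palette colors $\Cyc$.
\end{lemma}

\begin{proof}
Let $\gamma=\eps/10$, and fix a constant $n$ with $(1-\gamma)^{n/2}<\gamma$. For $z\in\{1,k\}$ and $p\ne z$, let $S_{zp}$ be the set of colors $c$ with $\mu(N'_{zp}(c))\ge1-\gamma$. Note that $S_{zp}\subseteq H_z$.

Suppose that $\mu(S_{zp})\le\gamma$ for $n$ positions $p\notin\{z,p_0\}$. The colors lying in at least half of these $n$ sets have measure at most $2\gamma$. So the projection of the core to these positions and $z$ has measure at most $2\gamma+(1-\gamma)^{n/2}<0.3\eps$. This contradicts Lemma~\ref{lm:core}(d) applied to $p_0$. Hence there is a set $U$ of at most $2n+3$ positions, containing $1$, $k$ and $p_0$, such that $\mu(S_{1p})>\gamma$ and $\mu(S_{kp})>\gamma$ for all $p\notin U$. In particular, $\mu(H_p)\ge1-\gamma$ for $p\notin U$.

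Take the order from Lemma~\ref{lm:avoid}, and consider its interval of steps with types $(p_i,z)$, where $z\in\{1,k\}$. Color these steps one by one. Choose the first color in $H_{p_i}$ and each later color in $N'_{zp_i}(c_{i-1})$. In addition, choose $c_i$ in $S_{zp_{i+1}}$, or in $S_{zp_i}$ if step $i$ is the last. This is possible because each time we intersect a set of measure at least $1-\gamma$ with a set of measure more than $\gamma$.

Now consider an interval of level steps between colored steps $i$ and $j$. We have $c_i\in H_{q_i}$ and $c_j\in H_{p_j}$, and the interval uses at least $k/5$ distinct ranks. By Lemma~\ref{lm:core}(a), it has a step of a rank $\rho$ such that $N_{q_i\rho}(c_i)$ and $N_{p_j\rho}(c_j)$ intersect. So there are tuples $t$ and $t'$ with $t_{q_i}=c_i$, $t_\rho=t'_\rho$ and $t'_{p_j}=c_j$. Use $t$ before this step and $t'$ after it.
\end{proof}

\subsection{The first position separated from almost all others}

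In the remaining case the palette resembles the one in Proposition~\ref{prop:lower}. We show that a single tuple of the wrong shape is then enough to color the cycle.

\begin{lemma}\label{lm:first}
If $b(1)\ge(1-\eps)k$, then the palette colors $\Cyc$.
\end{lemma}

\begin{proof}
Suppose that it does not, and write $b=b(1)$. By Lemma~\ref{lm:core}(d), every pair in $\{2,\ldots,k\}$ is dense, and $d\le1/(eb)+k^{-4}\le0.4/k$. The inequality $d'\le\mu(H_1)e^{-b\mu(H_1)}$ gives $\mu(H_1)\le2/k$. Moreover, some color $x^*$ satisfies $\mu(N_{1j}(x^*))>1-\eta$ for all $j\ge2$. Otherwise $d'\le(1-\eta)\mu(H_1)(1-\mu(H_1))^{b-1}\le(1-\eta)/(e(b-1))$, which is too small.

Let $B$ be the set of colors with $d_1(c)\ge0.1$, so $\mu(B)\le4/k$. Let $E$ be the set of colors $c$ for which the tuples outside the core contribute more than $0.1$ to $\sum_pd_p(c)$. Then $\mu(E)\le10k^{-3}$. A color of $H_1$ occurs in the core in at most $\eps k$ other positions, each time with degree at most $\mu(H_1)\le2/k$. By \eqref{eq:balanced}, we get $H_1\subseteq B\cup E$. In particular, $\mu(B)>0$.

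Call a position $p\ge3$ a \emph{home} of $c$ if the tuples with first entry in $B$ contribute at least $\eta\mu(B)$ to $d_p(c)$. In that case $\mu(N_{pj}(c))\ge\eta$ for all $j\ge2$ with $j\ne p$. Let $A$ be the set of colors outside $B$ that have a home. If $c\notin A\cup B$, then $d_1(c)<0.1$, and the tuples with first entry in $B$ contribute at most $(1+\eta k)\mu(B)\le0.05$ to $\sum_{p\ge2}d_p(c)$. By \eqref{eq:balanced},
\begin{equation}\label{eq:rest}
\text{the tuples with first entry outside $B$ contribute more than $0.2$ to }\textstyle\sum_{p\ge2}d_p(c).
\end{equation}
For $c\notin E$ this contribution is at most $0.1+k\mu(E)<0.2$. Hence every color lies in $A\cup B\cup E$.

\smallskip
\emph{Claim 1. No tuple has two entries in $B$.}
Suppose that $w_p,w_q\in B$ for some $w\in\TT$ and $p\ne q$. Order $e_0$ so that $0$ has rank $p$ and $k-r$ has rank $q$. Make $k$ the smallest vertex, and put $k+j$ immediately after $k-r+j$ for $1\le j\le r-1$. Steps $k+1,\ldots,\ell-1$ are then level. Since $2k=k-r$ in $\ZZ_\ell$, step $k$ has type $(1,q)$, and step $0$ has type $(p,1)$. Use $w$ on the edges $e_{k+1},\ldots,e_\ell$. The remaining steps $1,\ldots,k-1$ have all their ranks at least $2$, because $k$ lies in $e_1,\ldots,e_k$. Their flanks have measure at least $0.1$, so Lemma~\ref{lm:run} gives a closed walk, a contradiction.

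\smallskip
\emph{Claim 2. No tuple $w$ has $w_1\in A$ and $w_q\in A$ for some $q\ge3$.}
Suppose otherwise, and let $p'$ and $q'$ be homes of $w_1$ and $w_q$. Put $s=1$ if $r\le k-2$ and $s=2$ if $r=k-1$. None of $k-s$, $k$ and $-s$ is an anchor, and $e_{-s}$ contains exactly two anchors.

We build an anchored order. First order the anchors and $e_0$ so that $k-s$ has rank $q$ in $e_0$. Then insert $k$ with rank $p'$ in $e_1$, insert $-s$ with rank $q'$ in $e_{-s}$, and insert the other vertices anywhere after the anchors. If $s=2$, then step $-1$ is level. So step $-s$ has type $(q',q)$ and step $0$ has type $(1,p')$.

Use $w$ on $e_{1-s},\ldots,e_0$, and give the color $x^*$ to step $r$, which has type $(1,1)$. The uncolored steps have all their ranks at least $2$ and form two runs. Each run has one flank of measure at least $\eta$ and one of measure more than $1-\eta$. Lemma~\ref{lm:run} again gives a contradiction.

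\smallskip
Suppose that $c\notin A\cup B$. The tuples with first entry in $E$ contribute at most $k\mu(E)=o(1)$ in \eqref{eq:rest}. By Claim 2, those with first entry in $A$ contribute at most $k(1-\mu(A))^{k-3}=o(1)$. This contradicts \eqref{eq:rest}, so $\CC=A\cup B$. By Claim 2, a tuple with first entry in $A$ would have its third and fourth entries in $B$, contrary to Claim 1. Thus $\TT\subseteq B\times A^{k-1}$ by Claim 1, and $d\le\lambda_k$. This contradicts \eqref{eq:balanced}.
\end{proof}

\section{Neighborhoods of the first and last colors}\label{sec:optim}

When $k$ and $\ell$ are coprime, we bound the density by fixing the first and last entries of a tuple and estimating the choices for the others. This section solves the resulting optimization problems. Here $\mu$ is any positive probability distribution on a finite set $\CC$, and $k\ge4$ is arbitrary.

The first lemma deals with $k=4$. It is the semi-inducibility problem for the four-cycle colored red, red, blue, blue, which was solved by Basit, Granet, Horsley, K\"undgen and Staden~\cite{BGHKS}. We give a short proof of the form that we need.

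\begin{lemma}\label{lm:four}
Let $G$ be a graph on $\CC$, possibly with loops, and let $\delta(x,y)=\mu(N_G(y)\setminus N_G(x))$. Then $\EE\,\delta(x,y)^2\le1/8$, where $x$ and $y$ are independent with distribution $\mu$.
\end{lemma}

\begin{proof}
Let $M_{xy}$ be $1$ on edges and $-1$ on non-edges, and put $s_x=\EE_zM_{xz}$ and $K_{xy}=\EE_zM_{xz}M_{yz}$. Then $4\delta(x,y)=(1-K_{xy})+(s_y-s_x)$. The first term is symmetric in $x$ and $y$, the second is antisymmetric, and $\EE K_{xy}=\EE s_z^2$. Hence $16\,\EE\,\delta^2=1+\EE K_{xy}^2-2(\EE s_z)^2\le2$.
\end{proof}

Now let $m=k-2\ge3$. A \emph{system} consists of a digraph on $\CC$, with out- and in-neighborhoods $N^+(c)$ and $N^-(c)$, and of sets $P_j(c),Q_j(c)\subseteq\CC$ for $c\in\CC$ and $j$ in an index set of size $m$. We require the following.
\begin{enumerate}
\item[(S1)] There are no $x,y,z$, distinct or not, with $x\to y\to z$ and $x\to z$.
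\item[(S2)] $P_j(c)\cap Q_j(c)=\emptyset$ for all $c$. If $x\to y$, then $P_j(x)\cap P_j(y)=Q_j(x)\cap Q_j(y)=\emptyset$.
\end{enumerate}
For an arc $x\to y$, put $Z_j(x,y)=P_j(x)\cap Q_j(y)$ and $W(x,y)=\prod_j\mu(Z_j(x,y))$. The \emph{value} of the system is $\sum_{x\to y}\mu(x)\mu(y)W(x,y)$. The system is \emph{oriented} if its digraph has no cycle of length two. Reversing all arcs and exchanging $P$ with $Q$ preserves these notions.

The next two lemmas adapt classical proofs of Mantel's theorem. The first uses reciprocal degrees, and the second uses a vertex of maximum degree.

\begin{lemma}\label{lm:local}
Suppose that for every arc $x\to y$ and every $j$, the set $Z_j(x,y)$ is disjoint from $N^-(y)$ or from $N^+(x)$. Suppose also that the system is oriented, or that $m\ge4$ and there are $j^*$ and $j^{**}$ with $P_{j^*}(c)\cap N^-(c)=Q_{j^{**}}(c)\cap N^+(c)=\emptyset$ for all $c$. Then the value is at most $\lambda_k$.
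\end{lemma}

\begin{proof}
Let $\alpha_0=0.65$ if $m=3$ and $\alpha_0=0.7$ if $m\ge4$. Give each arc the weight $\phi=\min\{1,W/\alpha_0^m\}$, and put
\[\Phi(c)=\sum_{c\to z}\mu(z)\phi(c,z)+\sum_{z\to c}\mu(z)\phi(z,c).\]
The sum of $\mu(x)\mu(y)\phi(x,y)(1/\Phi(x)+1/\Phi(y))$ over the arcs with $W>0$ is at most $1$. It is therefore enough to show for every such arc $x\to y$ that
\begin{equation}\label{eq:arc}
\max\{W(x,y),\alpha_0^m\}\cdot M\le\lambda_k,\qquad\text{where }M=\frac{\Phi(x)\Phi(y)}{\Phi(x)+\Phi(y)}.
\end{equation}

First suppose that $W(x,y)\le\alpha_0^m$. By (S1), each $z$ receives at most one arc from $\{x,y\}$ and sends at most one arc to it. By (S2) and the AM--GM inequality, the values $W^{1/m}$ of an arc into $z$ and an arc out of $z$ sum to at most $1$. By convexity, their weights sum to at most $1+((1-\alpha_0)/\alpha_0)^m$. Hence
\[\alpha_0^mM\le\alpha_0^m\,\frac{\Phi(x)+\Phi(y)}4\le\frac{\alpha_0^m+(1-\alpha_0)^m}4.\]
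The right side is less than $0.08<\lambda_5$ for $m=3$, less than $0.063<\lambda_6$ for $m=4$, and less than $0.063\cdot0.7^{m-4}<1/(ek)$ for $m\ge5$.

Now suppose that $W(x,y)=\alpha^m$ with $\alpha>\alpha_0$. Put $\beta=1-\alpha$, $\zeta=\alpha-\beta$ and $\omega=(\beta/\alpha_0)^m$. By symmetry, we may assume that $u=\mu(N^-(y))$ is at most $v=\mu(N^+(x))$. By (S1), we have $\sigma=1-u-v\ge0$. The numbers $\rho_j=1-\mu(Z_j(x,y))$ are at least $u$ by assumption, and their average is at most $\beta$. So $\xi=\beta-u\ge0$, each $\rho_j-u$ is at most $m\xi$, and $\prod_j\rho_j\le\beta^m$.

By (S2), both $P_j(y)$ and $Q_j(x)$ have measure at most $\rho_j$. Thus $\Phi(y)\le u+\omega_y$ and $\Phi(x)\le v+\omega_x$, where
\[\omega_y=\mu(N^+(y))\,\alpha_0^{-m}\prod_j\mu(P_j(y))\le\mu(N^+(y))\,\omega\qquad\text{and}\qquad\omega_x=\mu(N^-(x))\,\omega.\]
By the Cauchy--Schwarz inequality,
\[M\le\alpha^2\Phi(y)+\beta^2\Phi(x)\le\alpha\beta-\zeta\xi-\beta^2\sigma+\alpha^2\omega_y+\beta^2\omega_x.\]
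Since $\alpha^{m+1}\beta\le\lambda_k$, inequality \eqref{eq:arc} follows once we show that
\begin{equation}\label{eq:loss}
\alpha^2\omega_y+\beta^2\omega_x\le\zeta\xi+\beta^2\sigma.
\end{equation}
If $m\ge4$, then $\beta\le0.3$ and $\zeta\ge0.4$, which gives
\begin{equation}\label{eq:num}
\omega\le(\beta/0.7)^4\le\zeta\beta^2\qquad\text{and}\qquad m\omega\le m(3/7)^m\le\zeta^2.
\end{equation}

Suppose that the system is oriented. Then $N^+(y)$ and $N^-(x)$ both avoid $N^-(y)\cup N^+(x)$, so the left side of \eqref{eq:loss} is at most $(\alpha^2+\beta^2)\omega\sigma$. We have $(\alpha^2+\beta^2)\omega\le\beta^2$. This follows from \eqref{eq:num} for $m\ge4$, and from $\beta(\alpha^2+\beta^2)\le1/4<\alpha_0^3$ for $m=3$.

Otherwise $m\ge4$, and we consider $j=j^*$. Suppose that $Z_j(x,y)$ avoids $N^-(y)$. The complement of $Z_j(x,y)\cup N^-(y)$ has measure $\kappa=\rho_j-u\le m\xi$, and it contains both $P_j(y)$ and $N^-(x)$. Since $\mu(N^+(y))\le1-v=u+\sigma$, we get
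\[\omega_x\le\kappa\omega\qquad\text{and}\qquad\omega_y\le(u+\sigma)\frac{\kappa}{\rho_j}\,\omega\le(\kappa+\sigma)\omega.\]
So the left side of \eqref{eq:loss} is at most $m\omega\xi+\omega\sigma$, and \eqref{eq:num} applies.

Finally, suppose that $Z_j(x,y)$ avoids $N^+(x)$. Then $v-u\le m\xi$, so $\sigma=1-2u-(v-u)\ge\zeta-m\xi$. By \eqref{eq:num}, the right side of \eqref{eq:loss} is at least $(m\xi+\sigma)\omega/\zeta\ge\omega$, while the left side is at most $\omega$.
\end{proof}

A set is \emph{independent} if it spans no arc.

\begin{lemma}\label{lm:indep}
Suppose that the system is oriented, that $P_j=P$ and $Q_j=Q$ do not depend on $j$, and that all sets $P(c)$ and $Q(c)$ are independent. Then the value is at most $\lambda_k$.
\end{lemma}

\begin{proof}
Let $V$ be the value and $\nu$ the largest measure of an independent set. For each color, sum $\mu(z)W$ over the arcs that join it to colors $z$. Let $\Psi$ be the largest such sum, attained at $c$. Every arc has an end outside a given independent set, so $V\le(1-\nu)\Psi$.

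By symmetry, assume that $\alpha=\mu(P(c))\ge\mu(Q(c))$. Put $\beta=1-\alpha$, $v=\mu(N^+(c))$, $s=\mu(N^-(c))$ and $w=1-v-s\ge0$. Then $\alpha,v,s\le\nu$ and $\Psi\le v\alpha^m+s\min\{\alpha,\beta\}^m$. By (S1), every arc inside $N^+(c)\cup N^-(c)$ goes from $N^+(c)$ to $N^-(c)$, and by (S2) it has $W\le\beta^m$. Hence
\begin{equation}\label{eq:V}
V\le w\Psi+vs\beta^m.
\end{equation}
If $\alpha\le1/2$, then $V\le(1-\nu)\min\{1,2\nu\}2^{-m}\le2^{-m-1}$. If $1/2<\alpha\le0.6$, then \eqref{eq:V} gives $V\le\alpha^m(wv+ws+vs)\le0.6^m/3$. Both bounds are less than $\lambda_k$ for $m\ge3$.

Let $\alpha>0.6$. If $v+s\le\nu$, then $V\le(1-\nu)\nu^{m+1}\le\lambda_k$. Otherwise $w<1-\nu\le\beta$, and we write $w=\theta\beta$ with $0\le\theta\le1$. Since $\beta^m\le\alpha^m\beta$, inequality \eqref{eq:V} gives
\[V\le\alpha^m\beta\bigl(\theta(1-s-\theta\beta)+s(1-s)\bigr)\le\alpha^m\beta\bigl(\theta-\theta^2\beta+(1-\theta)^2/4\bigr).\]
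The last factor increases on $[0,1]$ and equals $\alpha$ at $\theta=1$. So $V\le\alpha^{m+1}\beta\le\lambda_k$.
\end{proof}

\section{Main results}\label{sec:main}

By Theorem~\ref{thm:palette} and Proposition~\ref{prop:lower}, it remains to bound the density of a palette that does not color $\Cyc$. We start with coprime lengths.

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
By Lemma~\ref{lm:longer}, it is enough to consider three cases: $k=4$; both $k$ and $\ell$ are odd; and $k\ge6$ is even with $2k<\ell<3k$. Indeed, if $k$ is odd and $\ell>2k$ is even, then $\ell-k$ is odd and at least $k+2$. Take a palette that does not color $\Cyc$, let $\mu$ be uniform, and let $d$ be its density. We apply Lemma~\ref{lm:pattern} to the patterns from Lemma~\ref{lm:patterns}.

Let $k=4$ and $q\in\{2,3\}$. The patterns $[(4,1),q]$ and $[(q,1),(q,4)]$ show that $R_{4q}$ is disjoint from $R_{1q}$ and from $R_{q1}$. Let $G_q$ be the graph with the edges $\{t_4,t_q\}$, $t\in\TT$. Then in every tuple, $t_q$ is adjacent to $t_4$ and not to $t_1$. Let $\delta_q$ be the function from Lemma~\ref{lm:four} for $G_q$. By the Cauchy--Schwarz inequality, $d\le\EE\,\delta_2\delta_3\le1/8$.

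Let $k\ge5$. Write $x\to y$ if $(x,y)\in R_{1k}$, and put $P_q(c)=N_{1q}(c)$ and $Q_q(c)=N_{kq}(c)$ for $1<q<k$. The four patterns in Lemma~\ref{lm:patterns}(a) give, in order, property (S1) and the three parts of (S2). So we have a system, and its value is at least $d$.

Suppose that $[(q,1),k,(q,k),1]$ is a pattern. If there were colors $x'\in P_q(x)\cap N^-(y)$ and $y'\in Q_q(y)\cap N^+(x)$, then tuples witnessing
\[(x,x')\in R_{1q},\qquad(x',y)\in R_{1k},\qquad(y,y')\in R_{kq},\qquad(y',x)\in R_{k1}\]
would satisfy Lemma~\ref{lm:pattern}. Hence $Z_q(x,y)$ avoids $N^-(y)$ or $N^+(x)$ for every arc $x\to y$. If instead the second alternative of Lemma~\ref{lm:patterns}(c) holds, then its two patterns show that all sets $P_q(c)$ and $Q_q(c)$ are independent.

Suppose that $k$ and $\ell$ are odd. By Lemma~\ref{lm:patterns}(d), the system is oriented. For each $q$, consider the system in which all $m$ indices use the sets $P_q$ and $Q_q$. Its value is at most $\lambda_k$ by Lemma~\ref{lm:local} or Lemma~\ref{lm:indep}. By the AM--GM inequality, $d$ is at most the average of these $m$ values.

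Suppose that $k\ge6$ and $2k<\ell<3k$. The first alternative of Lemma~\ref{lm:patterns}(c) holds for every $q$. The pattern in Lemma~\ref{lm:patterns}(e) gives $N_{1q^*}(c)\cap N^-(c)=\emptyset$ for all $c$. If $q^*=k$, the system is oriented. Otherwise we take $j^*=q^*$, and the same argument for the reversed palette gives $j^{**}=k+1-q^*$. In both cases, Lemma~\ref{lm:local} yields $d\le\lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The case in which $k$ divides $\ell$ was settled in Section~\ref{sec:prelim}. If $\ell\equiv1\pmod k$, then $\ell>2k$ and Theorem~\ref{thm:coprime} applies. By Lemma~\ref{lm:longer}, we may thus assume that $\ell=k+r$ with $2\le r\le k-1$.

Take a palette of density more than $\lambda_k$. Choose a distribution $\mu$ that maximizes $\mu(\TT)$, and discard the colors of weight zero together with their tuples. At a maximum, the partial derivatives $\sum_pd_p(c)$ are equal for all remaining colors $c$, and their $\mu$-average is $kd$. So \eqref{eq:balanced} holds.

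If $b(p)\ge\eps k$ for some $p\notin\{1,k\}$, then Lemma~\ref{lm:inner} applies. Otherwise, by Lemma~\ref{lm:core}(c) and after reversing the palette if necessary, we have $b(p)<\eps k$ for all $p\ge2$. Then Lemma~\ref{lm:random} or Lemma~\ref{lm:first} applies. In every case the palette colors $\Cyc$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $k\ge5$, $g=\gcd(k,\ell)<k$ and $\ell\ge3kg$. The unit $\ell/g$ modulo $k/g$ lifts to a unit modulo $k$. So there is $\ell_0$ coprime to $k$ with $2k<\ell_0<3k$ and $g\ell_0\equiv\ell\pmod k$. Then $\ell=g\ell_0+bk$ with $b\ge0$, and the upper bound follows from Lemma~\ref{lm:longer} and Theorem~\ref{thm:coprime}.

The second statement follows from the first for $5\le k<k_0$ and from Theorem~\ref{thm:large} for $k\ge k_0$. For $k=3$ and $k=4$ it follows from the results of~\cite{BCKMM} and~\cite{LSZ} stated in the introduction.
\end{proof}

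\end{document}
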